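\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\bA}{\mathbb A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\il}{\overleftarrow{\iota}}
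\newcommand{\ir}{\overrightarrow{\iota}}

\title[Fluctuations of the long-range ABC model]{A short proof of the equilibrium fluctuation theorem\\ for the ABC model with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cannizzaro, Cardoso, Gr\"afner and Occelli showed that the two normal modes of the ABC model on $\Z$, with jump kernel of order $|z|^{-1-\gamma}$, converge to independent fractional Ornstein--Uhlenbeck processes or to independent energy solutions of fractional stochastic Burgers equations. We give a short, self-contained proof. A one-dimensional Sobolev inequality for two-point coefficients replaces all the block estimates, for every $\gamma>0$. The interaction between the modes is removed by averaging a test function along the moving frame. Uniqueness and independence of the limits come from one energy inequality. The argument also gives the Burgers limit at $\gamma=2$, which the original theorem leaves out.
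\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stochastic Burgers equation (SBE), which governs the slope of a Kardar--Parisi--Zhang interface, describes the fluctuations of many weakly driven conservative systems in one dimension. In equilibrium it is usually derived by the method of Gon\c calves and Jara \cite{GJ14}. A second-order Boltzmann--Gibbs principle shows that limit points are energy solutions, and a uniqueness theorem \cite{GP18,GP20,GPP} then identifies them. Long jumps were treated in \cite{GJ17,GJ18,Se} for one conserved quantity and in \cite{Zh} for a multi-species zero-range process.

When several quantities are conserved, nonlinear fluctuating hydrodynamics \cite{Sp} predicts that products of modes with different velocities do not contribute to the limit. For the nearest-neighbour ABC model on the torus this was proved in \cite{CGMO}, up to a term involving the total masses. Cannizzaro, Cardoso, Gr\"afner and Occelli \cite{CCGO} then studied the model on $\Z$ with a jump kernel of order $|z|^{-1-\gamma}$. Their paper is the closest to this one and contains, as far as we know, the only earlier proof of the result. It splits the current by jump length, applies one-block and two-block estimates with exponents tuned to each range of $\gamma$, and treats products of different modes with wavelets and a stochastic Riemann--Lebesgue lemma. For uniqueness at $\gamma=3/2$ it adapts the construction of the Burgers generator in \cite{GPP}.

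\medskip
\noindent\textbf{Main results and novelties.}
Theorems \ref{t:ou} and \ref{t:sbe} below contain Theorems 2.12 and 2.13 of \cite{CCGO}. They are slightly stronger at $\gamma=2$, where the Gaussian regime is enlarged and the Burgers regime is included. The main contribution, however, is the proof.
\begin{itemize}
\item The nonlinear term is controlled by one estimate, Lemma \ref{l:key}, whose proof uses only the inequalities of Bessel and Cauchy--Schwarz and Parseval's identity. Its vanishing, its tightness, the Boltzmann--Gibbs principle and the energy estimate then follow by the triangle inequality. No spectral gap, equivalence of ensembles or intermediate scale is needed.
\item Products of different modes vanish because the time average of a rapidly translated test function is small in $L^2(\R)$.
\item Uniqueness is proved for the pair of limiting equations, for all $\gamma\ge3/2$ at once, without constructing a generator or a semigroup. This determines the joint law and gives independence.
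\end{itemize}
We use no result of \cite{CCGO}, no Boltzmann--Gibbs principle and no uniqueness theorem from the literature. The external inputs are classical: the construction of the particle system, the tightness criteria of Kolmogorov and Mitoma, the martingale central limit theorem, It\^o's formula and elementary Wiener chaos.

\medskip
\noindent\textbf{Strategy of the proof.}
The nonlinear term in Dynkin's formula is a combination of sums $\sum_xw_x\phi(\eta(x))\psi(\eta(x+z))$ with $\phi,\psi$ centred. By the Kipnis--Varadhan inequality, it suffices to bound their covariance with a function $g$ of bounded Dirichlet form. For fixed $x$, regard the covariance of $g$ with $\phi(\eta(x))\psi(\eta(x+z))$ as a function of $z$. Its random-walk energy, summed over $x$, is controlled by the Dirichlet form of $g$. For $\gamma>1$, Sobolev's inequality makes this function bounded and H\"older continuous on the scale $n$. Boundedness gives tightness, and H\"older continuity is the Boltzmann--Gibbs principle.

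Several ideas are borrowed. Estimating functions of degree two by comparison with free walks and Fourier analysis goes back to \cite{LQSY}; see \cite{BGS} for long jumps. A different proof of the Boltzmann--Gibbs principle without spectral gap is given in \cite{GJS}. Our argument needs a quadratic current and a stirring symmetric part, so it does not replace the block method in models such as that of \cite{DS}. In the uniqueness proof, the forward--backward estimate is the It\^o trick of \cite{GuJ}. The use of Young integration and of chaos-by-chaos bounds on the drift follows \cite{GP18,GP20,GPP}. Truncation in the degree is familiar from the graded sector condition \cite{SVY,HTV}; here it is applied directly to the difference of two solutions.

\medskip
\noindent\textbf{Organisation of the paper.}
Section \ref{s:model} introduces the model and states the theorems. Section \ref{s:tight} proves tightness, assuming a bound on the nonlinear term which Section \ref{s:nonlin} establishes together with the Boltzmann--Gibbs principle. Section \ref{s:limit} identifies the limit, using the estimate on crossed fields from Section \ref{s:cross}. Appendices \ref{a:gen} and \ref{a:lin} contain elementary computations, and Appendix \ref{a:uniq} proves uniqueness.

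\section{The ABC model}\label{s:model}

\subsection{Rates and transition probability}
Fix $\gamma>0$, $T>0$ and $E_A,E_B,E_C\in\R$ with $E_A\ne E_C$. Let $p$ be a probability on $\Z\setminus\{0\}$ with $p(\pm z)=c^\pm z^{-1-\gamma}$ for $z\ge1$. Its even and odd parts are
\[
s(z)=\frac{c_\gamma}{|z|^{1+\gamma}},\qquad a(z)=\frac{c^+-c^-}2\,\frac{\operatorname{sgn}z}{|z|^{1+\gamma}},\qquad c_\gamma=\frac{c^++c^-}2,
\]
with $p(0)=s(0)=a(0)=0$. For $\gamma>1$ put $m_a=\sum_zza(z)$. Let $K_n>0$ converge to $K\ge0$, with $2K\max|E_\alpha-E_\beta|<1$, and set
\[
\Theta_n=n^{\gamma\wedge2}\quad(\gamma\ne2),\qquad\Theta_n=n^2/\log n\quad(\gamma=2),\qquad K_n^\star=\Theta_nK_nn^{-3/2}.
\]
For $\eta\in\{A,B,C\}^\Z$, let $\eta^{x,y}$ be obtained by exchanging $\eta(x)$ and $\eta(y)$, and write $\nabla_{x,y}f(\eta)=f(\eta^{x,y})-f(\eta)$. The accelerated ABC process $(\eta^n_t)$ has generator
\[
L_nf=\Theta_n\sum_{x,y}p(y-x)\big[1+K_n(E_{\eta(x)}-E_{\eta(y)})\big]\nabla_{x,y}f .
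\]
Throughout, $n$ is large enough for the bracket to lie in $[1/2,3/2]$. The process exists and local functions form a core \cite[Ch.~I.3]{Li}.

\subsection{Invariant measure}
As in the theorems of \cite{CCGO}, the process starts from the product measure $\nu$ with densities $1/3$. For a function $\phi$ on $\{A,B,C\}$ write $\phi_x=\phi(\eta(x))$, and let $e(\alpha)=E_\alpha-(E_A+E_B+E_C)/3$. Symmetrising in $(x,y)$ gives $L_n=\mathsf S_n+\mathsf A_n$, where
\begin{equation}\label{e:SA}
\mathsf S_n=\Theta_n\sum_{x,y}s(y-x)\nabla_{x,y},\qquad
\mathsf A_n=\Theta_nK_n\sum_{x,y}a(y-x)(e_x-e_y)\nabla_{x,y}.
\end{equation}
In $L^2(\nu)$, the operator $\mathsf S_n$ is symmetric and $\mathsf A_n$ is antisymmetric (Appendix \ref{a:gen}). Hence $\nu$ is invariant, and the time-reversed process has generator $\mathsf S_n-\mathsf A_n$. It is the same model with $c^+$ and $c^-$ exchanged.

\subsection{Fluctuation fields}
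Let $\Delta=(E_A-E_B)^2-(E_A-E_C)(E_C-E_B)$, which is positive, and let $\lambda^\pm=\pm\sqrt\Delta$. Given $D_1\neq0$, define
\[
\phi^\pm=D_1(\mathbf 1_A-\tfrac13)+D_2^\pm(\mathbf 1_B-\tfrac13),\qquad
D_2^\pm=D_1\frac{E_A-E_B+\lambda^\pm}{E_A-E_C},\qquad D_3^\pm=\nu\big((\phi_0^\pm)^2\big).
\]
We need only the following identities, checked in Appendix \ref{a:gen}:
\begin{equation}\label{e:modes}
\nu(\phi_0^+\phi_0^-)=0,\qquad e\phi^\pm=-\tfrac13\lambda^\pm\phi^\pm+\text{const},\qquad e=\beta^+\phi^++\beta^-\phi^-,
\end{equation}
where
\[
\beta^\pm=\frac{E_A-E_C}{2D_1}\Big(1-\frac{E_A-2E_B+E_C}{\lambda^\pm}\Big).
\]
Let $\theta^\gamma(v)$ equal $0$, $v\mathbf 1_{|v|\le1}$ or $v$ according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. The velocities and the normal fields are
\begin{equation}\label{e:field}
v_n^\pm=-\tfrac23\lambda^\pm K_n\,n\Theta_n\sum_za(z)\theta^\gamma(z/n),\qquad
\cZ^{n,\pm}_t(G)=\frac1{\sqrt n}\sum_xG\Big(\frac{x-q^\pm_t}n\Big)\phi^\pm(\eta^n_t(x)),
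\end{equation}
with $q_t^\pm=v_n^\pm t$. Write $\cS=\cS(\R)$. A pair $\cZ=(\cZ^+,\cZ^-)$ acts on $H=(H^+,H^-)\in\cS^2$ by $\cZ(H)=\sum_{\sigma=\pm}\cZ^\sigma(H^\sigma)$.

\subsection{Martingale problems}
For $\gamma<2$ let
\begin{align*}
\bL^\gamma G(u)&=c_\gamma\int\frac{G(u+v)+G(u-v)-2G(u)}{|v|^{1+\gamma}}\dd v,\\
\widehat\bL^\gamma_\lambda G(u)&=\frac{\lambda K(c^+-c^-)}3\int\frac{\operatorname{sgn}v}{|v|^{1+\gamma}}\big[G(u+v)-G(u)-\theta^\gamma(v)G'(u)\big]\dd v .
\end{align*}
For $\gamma\ge2$ let $\widehat\bL^\gamma_\lambda=0$ and $\bL^\gamma G=\widehat c_\gamma G''$, where $\widehat c_2=2c_2$ and $\widehat c_\gamma=\sum_zz^2s(z)$ for $\gamma>2$. Put $\mathcal P^\gamma G=\langle G,-\bL^\gamma G\rangle$. The limiting equations are
\begin{equation}\label{e:spde}
\mathrm d\cZ^\pm=(\bL^\gamma+\widehat\bL^\gamma_{\lambda^\pm})\cZ^\pm\dd t+\kappa^\pm\nabla(\cZ^\pm)^2\dd t+\sqrt{2D_3^\pm(-\bL^\gamma)}\dd\mathcal W^\pm .
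\end{equation}
The linear part acts on test functions through its transpose $\bA^\pm=\bL^\gamma-\widehat\bL^\gamma_{\lambda^\pm}$. We write $\bA H=(\bA^+H^+,\bA^-H^-)$.

\begin{definition}\label{d:ou}
A continuous $\cS'\times\cS'$-valued process $(\cZ_t)_{t\le T}$ is a \emph{stationary Ornstein--Uhlenbeck (OU) solution} of \eqref{e:spde}, with $\kappa^\pm=0$, if:
\begin{enumerate}
\item for each $t$, $\cZ_t^+$ and $\cZ_t^-$ are independent white noises with variances $D_3^\pm$;
\item for each $H\in\cS^2$, the process $\cM_t(H)=\cZ_t(H)-\cZ_0(H)-\int_0^t\cZ_r(\bA H)\dd r$ is a continuous martingale in the filtration of $\cZ$, with quadratic variation $2t\sum_\sigma D_3^\sigma\mathcal P^\gamma H^\sigma$.
\end{enumerate}
\end{definition}

By (1), $\cZ^\pm_t$ extends to test functions in $L^2(\R)$. Let $\il_\eps=\eps^{-1}\mathbf 1_{[-\eps,0)}$, $\ir_\eps=\eps^{-1}\mathbf 1_{(0,\eps]}$, $f^u=f(\cdot-u)$ and
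\[
\cB^{\pm,\eps}_{s,t}(G)=\int_s^t\!\!\int G'(u)\,\cZ_r^\pm(\il^u_\eps)\,\cZ_r^\pm(\ir^u_\eps)\dd u\dd r .
\]
The \emph{energy estimate} holds if there are $C,\omega>0$ such that, for $G\in\cS$, $s<t$ and $0<\delta<\eps<1/2$,
\begin{equation}\label{e:EE}
\E\big|\cB^{\pm,\eps}_{s,t}(G)-\cB^{\pm,\delta}_{s,t}(G)\big|^2\le C\eps^\omega(t-s)\|G'\|_{L^2}^2 .
\end{equation}
In that case $\cB^\pm_{s,t}(G)=\lim_{\eps\to0}\cB^{\pm,\eps}_{s,t}(G)$ exists in $L^2(\PP)$.

\begin{definition}\label{d:sbe}
Let $\gamma\ge3/2$. A continuous process $\cZ$ is a \emph{stationary energy solution} of \eqref{e:spde} if it satisfies (1), the energy estimate, and (2) with
\begin{equation}\label{e:M}
\cM_t(H)=\cZ_t(H)-\cZ_0(H)-\int_0^t\cZ_r(\bA H)\dd r+\sum_\sigma\kappa^\sigma\cB^\sigma_{0,t}(H^\sigma),
\end{equation}
and if $(\cZ_{T-t})_{t\le T}$ satisfies the same conditions with $(\lambda^\pm,\kappa^\pm)$ replaced by $(-\lambda^\pm,-\kappa^\pm)$.
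\end{definition}

Taking one component of $H$ to be zero gives the scalar martingale problems. By L\'evy's theorem, the two components of $\cM$ are independent Gaussian processes. Since $(-\bL^\gamma)^{1/2}\cS$ is dense in $L^2(\R)$, the relation $\cM_t^\pm(G)=(2D_3^\pm)^{1/2}\,\mathcal W^\pm_t((-\bL^\gamma)^{1/2}G)$ then defines independent cylindrical Brownian motions $\mathcal W^\pm$.

\begin{rem}
These conventions correct three slips in the displayed definitions of \cite{CCGO}. For $\gamma>2$, the constant $\widehat c_\gamma$ printed there is twice the one produced by the generator (see Appendix \ref{a:lin}). Test functions must be acted on by $\bL^\gamma-\widehat\bL^\gamma_\lambda$, as they are in Section 5 of that paper. Finally, time reversal changes the sign of each of the two antisymmetric terms exactly once.
\end{rem}

\begin{prop}\label{p:uniq}
Each of Definitions \ref{d:ou} and \ref{d:sbe} is satisfied by at most one law.
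\end{prop}

The proof is in Appendix \ref{a:uniq}.

\subsection{Main results}

\begin{hyp}\label{h:1}
Either $c^+=c^-$ or $K_n^\star\to0$.
\end{hyp}

\begin{hyp}\label{h:2}
We have $c^+\ne c^-$ and $K_n^\star\to K^\star\in(0,\infty)$.
\end{hyp}

For $\gamma\ne2$ these are the hypotheses of \cite{CCGO}. At $\gamma=2$, that paper requires $K_n^\star(\log n)^{1/4}\to0$ in place of $K_n^\star\to0$, and excludes Hypothesis \ref{h:2}. As $K_n$ is bounded, Hypothesis \ref{h:2} forces $\gamma\ge3/2$.

\begin{thm}\label{t:ou}
Under Hypothesis \ref{h:1}, $(\cZ^{n,+},\cZ^{n,-})$ converges in law in $\mathcal D([0,T],\cS'\times\cS')$ to the stationary OU solution of \eqref{e:spde}. The processes $\cZ^+$ and $\cZ^-$ are independent, and so are $\mathcal W^+$ and $\mathcal W^-$.
\end{thm}

\begin{thm}\label{t:sbe}
Under Hypothesis \ref{h:2}, $(\cZ^{n,+},\cZ^{n,-})$ converges in law in $\mathcal D([0,T],\cS'\times\cS')$ to the stationary energy solution of \eqref{e:spde} with
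\[
\kappa^\pm=2K^\star m_a\beta^\pm=-2K^\star m_a\frac{(E_A-2E_B+E_C\mp\sqrt\Delta)(E_A-E_C)}{\pm2D_1\sqrt\Delta}.
\]
The processes $\cZ^+$ and $\cZ^-$ are independent, and so are $\mathcal W^+$ and $\mathcal W^-$.
\end{thm}

Multiplying $\phi^\sigma$ by $c\neq0$ multiplies $\cZ^{n,\sigma}$, $D_3^\sigma$ and $\beta^\sigma$ by $c$, $c^2$ and $1/c$, in agreement with \eqref{e:spde}. We therefore normalise $D_3^\pm=1$ from now on. We also allow frames $q^\pm_t=q_0^\pm+v_n^\pm t$ with arbitrary, possibly $n$-dependent, offsets $q_0^\pm$. The constants hidden in $\lesssim$ may depend on the model, on $T$ and on the test function. They never depend on $n$, $\eps$ or the offsets. In particular, they do not change when the test function is translated.

The first step towards both theorems is the following.

\begin{prop}\label{p:tight}
Under either hypothesis, $(\cZ^n)$ is tight and its limit points are continuous. Under Hypothesis \ref{h:2}, for $G\in\cS$ and $s\le t\le T$,
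\begin{equation}\label{e:incr}
\sup_{u\in\R}\E\big|\cZ^{n,\pm}_t(G^u)-\cZ^{n,\pm}_s(G^u)\big|^2\lesssim t-s .
\end{equation}
\end{prop}

\section{Proof of Proposition \ref{p:tight}}\label{s:tight}

For a sequence $w$ put $\|w\|_n^2=n^{-1}\sum_xw_x^2$. Comparing a Riemann sum with its integral gives, for every $q\in\R$,
\begin{equation}\label{e:sample}
\Big|\frac1n\sum_xf\Big(\frac{x-q}n\Big)^2-\|f\|_{L^2}^2\Big|\le\frac{\mathrm{TV}(f^2)}n,
\end{equation}
where $\mathrm{TV}$ is the total variation. Note that $\mathrm{TV}(f^2)\le\|f\|^2_{W^{1,2}}$, and that for $q=q_t^\pm$ the Riemann sum equals $\E|\cZ^{n,\pm}_t(f)|^2$.

\subsection{Expansion of the Dynkin martingale}
Define
\begin{align*}
\bL_nG(u)&=2\Theta_n\sum_zs(z)\big[G(u+\tfrac zn)-G(u)\big],\\
\bA^\pm_nG(u)&=\bL_nG(u)-\tfrac23\lambda^\pm K_n\Theta_n\sum_za(z)\big[G(u+\tfrac zn)-G(u)-\theta^\gamma(\tfrac zn)G'(u)\big].
\end{align*}
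For centred functions $\phi,\psi$ on $\{A,B,C\}$, $w\in\ell^2(\Z)$ and $z\neq0$, let
\[
Q_z^{\phi,\psi}(w)=\sum_xw_x\,\phi_x\psi_{x+z}.
\]
By Dynkin's formula and Appendix \ref{a:gen}, for $H\in\cS^2$,
\begin{equation}\label{e:dynkin}
\cZ^n_t(H)=\cZ^n_0(H)+\cM^n_t(H)+\int_0^t\cZ^n_r(\bA_nH)\dd r-\sum_\sigma\int_0^tN^{n,\sigma}_r(H^\sigma)\dd r,
\end{equation}
where $\cM^n(H)$ is a martingale and
\begin{equation}\label{e:N}
N^{n,\sigma}_r(G)=2K_n^\star\sum_{z\ne0}a(z)\,Q_z^{\phi^\sigma,e}(w^z),\qquad
w^z_x=n\Big[G\Big(\frac{x+z-q^\sigma_r}n\Big)-G\Big(\frac{x-q^\sigma_r}n\Big)\Big].
\end{equation}
Inside time integrals, functions of the configuration are evaluated at $\eta^n_r$. Put $w'_x=G'((x-q_r^\sigma)/n)$. Taylor's formula with integral remainder, Minkowski's inequality and \eqref{e:sample} give
\begin{equation}\label{e:w}
\|w^z\|_n\lesssim|z|\wedge n,\qquad\|w^z-zw'\|_n\lesssim z^2/n .
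\end{equation}
The next two lemmas are proved in Appendix \ref{a:lin} and Section \ref{s:nonlin} respectively.

\begin{lem}\label{l:lin}
For $G\in\cS$, $\bL_nG\to\bL^\gamma G$ and $\bA_n^\pm G\to\bA^\pm G$ in $W^{1,2}(\R)$.
\end{lem}

\begin{lem}\label{l:nonlin}
Let $G\in\cS$. Under Hypothesis \ref{h:1}, $\E\sup_{t\le T}|\int_0^tN_r^{n,\sigma}(G)\dd r|^2\to0$. Under Hypothesis \ref{h:2}, $\E|\int_s^tN_r^{n,\sigma}(G)\dd r|^2\lesssim(t-s)^{4/3}$.
\end{lem}

\subsection{Convergence of the martingale}

\begin{lem}\label{l:mart}
The martingale $\cM^n(H)$ converges in law to a Brownian motion with variance $2t\sum_\sigma\mathcal P^\gamma H^\sigma$. Moreover $\E|\cM_t^n(H)-\cM_s^n(H)|^2\lesssim t-s$.
\end{lem}

\begin{proof}
Put $h^\sigma_x=H^\sigma((x-q_r^\sigma)/n)$. The predictable bracket is $\int_0^t\Gamma_r\dd r$, where
\[
\Gamma_r=\frac{\Theta_n}n\sum_{x,y}\big[s(y-x)+K_na(y-x)(e_x-e_y)\big]\Big(\sum_\sigma(h_y^\sigma-h_x^\sigma)(\phi_x^\sigma-\phi_y^\sigma)\Big)^2 .
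\]
The part containing $a$ is odd under $\eta\mapsto\eta^{x,y}$, so it has mean zero. By \eqref{e:modes}, Lemma \ref{l:lin} and the polarised form of \eqref{e:sample},
\[
\nu(\Gamma_r)=-\frac2n\sum_{\sigma,x}h^\sigma_x\,\bL_nH^\sigma\Big(\frac{x-q_r^\sigma}n\Big)\longrightarrow2\sum_\sigma\mathcal P^\gamma H^\sigma
\]
uniformly in $r$. The $(x,y)$ term of $\Gamma_r$ is at most a constant times $\omega_{xy}=n^{-1}\Theta_ns(y-x)\sum_\sigma(h^\sigma_y-h^\sigma_x)^2$. We have $\sum_{x,y}\omega_{xy}=\nu(\Gamma_r)/2\lesssim1$. Also $\sum_y\omega_{xy}\lesssim1/n$, because $\Theta_n\sum_zs(z)(z^2n^{-2}\wedge1)\lesssim1$. Terms indexed by disjoint pairs are independent, so
\[
\operatorname{Var}_\nu\Gamma_r\lesssim\sum_x\Big(\sum_y\omega_{xy}\Big)^2\lesssim1/n .
\]
Thus the bracket converges in $L^2$ to a linear function of $t$, and the jumps of $\cM^n(H)$ are $O(n^{-1/2})$. A sequence of martingales with these two properties converges to Brownian motion \cite[Thm.~7.1.4]{EK}.
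\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tight}]
By \eqref{e:sample} and Lemma \ref{l:lin}, $\cZ^n_0(H)$ is bounded in $L^2$ and $\E|\int_s^t\cZ^n_r(\bA_nH)\dd r|^2\lesssim(t-s)^2$. Together with Lemmas \ref{l:nonlin} and \ref{l:mart} and Kolmogorov's criterion, this shows that every term of \eqref{e:dynkin} is tight with continuous limits. By Mitoma's theorem \cite{Mi}, these two properties pass from all the processes $\cZ^n(H)$ to $\cZ^n$. Adding the three increment bounds gives \eqref{e:incr}.
\end{proof}

\section{Proof of Lemma \ref{l:nonlin} and the Boltzmann--Gibbs principle}\label{s:nonlin}

For $\tau>0$, $g$ local and $F\in L^2(\nu)$, set
\[
\|g\|_{1,\tau}^2=\langle g,(\tau^{-1}-\mathsf S_n)g\rangle_\nu=\frac{\|g\|_\nu^2}\tau+\frac{\Theta_n}2\sum_{x,y}s(y-x)\|\nabla_{x,y}g\|_\nu^2,\qquad
\|F\|_{-1,\tau}=\sup_{\|g\|_{1,\tau}\le1}\langle F,g\rangle_\nu .
\]
We recall a standard inequality \cite{KV,CLO}, together with its proof.

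\begin{lem}\label{l:KV}
There is a universal $C$ such that, if $0<t-s\le\tau$ and $F\in L^2([s,t];L^2(\nu))$, then
\[
\E\sup_{s\le t'\le t}\Big|\int_s^{t'}F_r(\eta_r^n)\dd r\Big|^2\le C\int_s^t\|F_r\|_{-1,\tau}^2\dd r .
\]
\end{lem}

\begin{proof}
By density, we may take $F_r=\tau^{-1}g_r-\mathsf S_ng_r$, where $g_r$ is a finite combination of local functions with coefficients smooth in $r$. Then $\|F_r\|_{-1,\tau}=\|g_r\|_{1,\tau}$. The term $\tau^{-1}g_r$ is bounded by Cauchy--Schwarz in time. For the other term, add the Dynkin formulas for $g$ along the process and along its reversal. The boundary terms, $\partial_rg$ and $\mathsf A_ng$ cancel, so $-2\int_s^{t'}\mathsf S_ng_r\dd r$ is the sum of a forward and a backward martingale increment. Each martingale has total variance $2\int_s^t\langle g_r,-\mathsf S_ng_r\rangle_\nu\dd r$, and Doob's inequality concludes.
\end{proof}

\subsection{The two-point estimate}
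Let $J_n=\sum_{z=1}^nz^{-\gamma}$.

\begin{lem}\label{l:key}
Fix centred $\phi,\psi$ and write $Q_z=Q_z^{\phi,\psi}$. Uniformly in $w\in\ell^2(\Z)$ and $z\ne0$,
\begin{equation}\label{e:key0}
\|Q_z(w)\|_{-1,T}\lesssim J_n^{1/2}\|w\|_n .
\end{equation}
If $\gamma\ge3/2$, then uniformly also in $z'\ne0$ and $\tau\le T$,
\begin{equation}\label{e:key}
\|Q_z(w)\|_{-1,\tau}\lesssim\tau^{1/6}\|w\|_n,\qquad
\|Q_z(w)-Q_{z'}(w)\|_{-1,T}\lesssim\Big(\frac{|z-z'|}n\Big)^{1/4}\|w\|_n .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\phi$ and $\psi$ have variance one. Take $g$ local with $\|g\|_{1,\tau}\le1$, and define
\[
f_x(z)=\langle g,\phi_x\psi_{x+z}\rangle_\nu\quad(z\ne0),\qquad f_x(0)=f_x(1).
\]
Only finitely many of these numbers are nonzero, and $\langle g,Q_z(w)\rangle_\nu=\sum_xw_xf_x(z)$.

\smallskip
\noindent\emph{Step 1: reduction to one variable.} We claim that
\begin{equation}\label{e:energy}
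\sum_x\mathcal E(f_x)\lesssim1,\qquad\text{where}\quad\mathcal E(f)=\frac1\tau\sum_zf(z)^2+\Theta_n\sum_{z,z'}s(z'-z)\big(f(z')-f(z)\big)^2 .
\end{equation}
The functions $\phi_x\psi_y$ with $x<y$ are orthonormal, and so are those with $x>y$. Bessel's inequality gives $\sum_{x,z}f_x(z)^2\le3\|g\|_\nu^2$. Next, for distinct $x,y,y'$, the invariance of $\nu$ under exchanges gives
\[
f_x(y'-x)-f_x(y-x)=\langle\nabla_{y,y'}g,\phi_x\psi_y\rangle_\nu .
\]
By Bessel's inequality again, the squares of these numbers, summed over $x\notin\{y,y'\}$, add up to at most $\|\nabla_{y,y'}g\|_\nu^2$. Multiplying by $\Theta_ns(y'-y)$ and summing over $y,y'$ bounds the terms of \eqref{e:energy} with $z,z'\ne0$. The terms with $z'=0$ are dominated by those with $z'=1$, because $f_x(0)=f_x(1)$ and $s(z)\le2^{1+\gamma}s(z-1)$ for $z\ne0,1$. The case $z=0$ is symmetric. This proves the claim.

\smallskip
\noindent\emph{Step 2: Sobolev's inequality.} With $\hat f(k)=\sum_zf(z)\mathrm e^{-\mathrm ikz/n}$, Parseval's identity reads
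\[
\mathcal E(f)=\frac1{2\pi n}\int_{-\pi n}^{\pi n}\big(\tau^{-1}+\Lambda_n(k)\big)|\hat f(k)|^2\dd k,\qquad
\Lambda_n(k)=2\Theta_n\sum_zs(z)\Big(1-\cos\frac{kz}n\Big).
\]
Let $\gamma'=\gamma\wedge\frac32$. For $1\le|k|\le\pi n$,
\[
\Lambda_n(k)\gtrsim\frac{\Theta_n}{n^2}\,k^2\sum_{1\le z\le\pi n/|k|}z^{1-\gamma}\gtrsim|k|^{\gamma'} .
\]
Indeed, the middle expression is $\gtrsim|k|^{\gamma\wedge2}$ if $\gamma\ne2$. If $\gamma=2$, it is $\gtrsim k^2(1+\log(\pi n/|k|))/\log n\ge k^2/(1+\log|k|)$. Since $\tau\le T$, we get $\tau^{-1}+\Lambda_n(k)\gtrsim\tau^{-1}+|k|^{\gamma'}$ for all $|k|\le\pi n$. Fourier inversion and Cauchy--Schwarz now give
\[
f(z)^2\lesssim\frac{\mathcal E(f)}n\int_0^{\pi n}\frac{\mathrm dk}{\tau^{-1}+k^{\gamma'}},\qquad
\big(f(z)-f(z')\big)^2\lesssim\frac{\mathcal E(f)}n\int_0^{\pi n}\frac{|\mathrm e^{\mathrm ik(z-z')/n}-1|^2}{k^{\gamma'}}\dd k .
\]
The first integral is always $O(J_n)$. When $\gamma'=3/2$, scaling shows that the two integrals are $O(\tau^{1/3})$ and $O((|z-z'|/n)^{1/2})$. Take $f=f_x$, sum over $x$ using \eqref{e:energy}, and apply Cauchy--Schwarz to $\sum_xw_xf_x(z)$ and to $\sum_xw_x(f_x(z)-f_x(z'))$.
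\end{proof}

\begin{proof}[Proof of Lemma \ref{l:nonlin}]
If $c^+=c^-$, then $N^{n,\sigma}=0$. Otherwise note that $\sum_z|a(z)|(|z|\wedge n)\lesssim J_n$. By \eqref{e:N}, \eqref{e:w} and \eqref{e:key0},
\[
\|N_r^{n,\sigma}(G)\|_{-1,T}\lesssim K_n^\star J_n^{3/2}.
\]
This is $O(n^{-\gamma/2})$ for $\gamma<1$, $O(n^{-1/2}\log^{3/2}n)$ for $\gamma=1$ and $O(K_n^\star)$ for $\gamma>1$. So it tends to zero under Hypothesis \ref{h:1}, and Lemma \ref{l:KV} gives the first claim. Under Hypothesis \ref{h:2}, \eqref{e:key} gives $\|N_r^{n,\sigma}(G)\|_{-1,\tau}\lesssim\tau^{1/6}$ in the same way. Apply Lemma \ref{l:KV} with $\tau=t-s$.
\end{proof}

\subsection{The Boltzmann--Gibbs principle}
Fix $G\in\cS$ and signs $\sigma,\sigma'$. With $w'$ as in \eqref{e:w} and $d_r=(q_r^\sigma-q_r^{\sigma'})/n$, define
\[
Q_r^{\sigma\sigma'}=Q_1^{\phi^\sigma,\phi^{\sigma'}}(w'),\qquad
b^{\sigma\sigma'}_{r,\eps}=\int G'(u)\,\cZ_r^{n,\sigma}(\il_\eps^u)\,\cZ_r^{n,\sigma'}(\ir_\eps^{u+d_r})\dd u .
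\]
The shift $d_r$ places both factors in the frame of the mode $\sigma$.

\begin{lem}\label{l:BG}
Under Hypothesis \ref{h:2}, there is $C$ independent of $G$ and $\eps\in(0,1/2)$ such that
\begin{align}
\lim_n\ \sup_r\Big\|N_r^{n,\sigma}(G)-\sum_{\sigma'}\kappa^{\sigma'}Q_r^{\sigma\sigma'}\Big\|_{-1,T}&=0,\label{e:BG1}\\
\limsup_n\ \sup_r\big\|Q_r^{\sigma\sigma'}-b^{\sigma\sigma'}_{r,\eps}\big\|_{-1,T}&\le C\eps^{1/4}\|G'\|_{L^2}.\label{e:BG2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{e:w} and \eqref{e:key},
\[
\big\|Q_z^{\phi^\sigma,e}(w^z)-zQ_1^{\phi^\sigma,e}(w')\big\|_{-1,T}\lesssim|z|\,\big(1\wedge(|z|/n)\big)^{1/4}.
\]
Since $\sum_z|za(z)|<\infty$, dominated convergence lets us replace $N_r^{n,\sigma}(G)$ by $2K^\star m_aQ_1^{\phi^\sigma,e}(w')$. Inserting $e=\beta^+\phi^++\beta^-\phi^-$ gives \eqref{e:BG1}.

For \eqref{e:BG2}, write $\phi=\phi^\sigma$ and $\psi=\phi^{\sigma'}$. Substituting $nu+q_r^\sigma=x+\vartheta$, with $x\in\Z$ and $0<\vartheta<1$, yields the identity
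\[
b^{\sigma\sigma'}_{r,\eps}=\int_0^1\frac{\mathrm d\vartheta}{(\eps n)^2}\sum_{0\le i\le\eps n-\vartheta}\ \sum_{1\le j\le\eps n+\vartheta}\ \sum_xG'\Big(\frac{x+\vartheta-q_r^\sigma}n\Big)\phi_{x-i}\psi_{x+j}.
\]
We compare the innermost sum with $Q_r^{\sigma\sigma'}$ in the norm $\|\cdot\|_{-1,T}$, using \eqref{e:key}. Replacing its coefficients by $w'_x$ costs $O(1/n)$. After that, we move one site at a time:
\[
\sum_xw'_x\big(\phi_{x-i}\psi_{x+j}-\phi_x\psi_{x+1}\big)=\big(Q^{\psi,\phi}_{-i-j}-Q^{\psi,\phi}_{-j}\big)(w'_{\cdot-j})+\big(Q_j^{\phi,\psi}-Q_1^{\phi,\psi}\big)(w').
\]
Since $i\le\eps n$ and $j-1\le\eps n$, this has norm at most $C\eps^{1/4}\|w'\|_n$. Finally, the total weight of the triples $(\vartheta,i,j)$ is $1+O(1/(\eps n))$, the norm of $Q_r^{\sigma\sigma'}$ is bounded, and $\|w'\|_n\to\|G'\|_{L^2}$ uniformly in $r$.
\end{proof}

\section{Characterization of the limit points}\label{s:limit}

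Let $\cZ$ be a limit point of $(\cZ^n)$ and fix $H\in\cS^2$. Along a further subsequence, $(\cZ^n,\cM^n(H))$ converges in law to a pair $(\cZ,M)$.

\subsection{The marginals, the martingale and the drift}
The variable $\cZ_t^n(H)$ is a sum of independent centred terms of size $O(n^{-1/2})$. By \eqref{e:modes} and \eqref{e:sample}, its variance tends to $\|H^+\|_{L^2}^2+\|H^-\|^2_{L^2}$. Lindeberg's theorem gives condition (1) of Definition \ref{d:ou}.

By Lemma \ref{l:mart}, $M$ is a Brownian motion with the variance required in condition (2). It is a martingale in the filtration of $(\cZ,M)$, since the martingales $\cM^n(H)$ are bounded in $L^2$.

We also have, jointly with the convergence above and for any finite set of parameters,
\begin{equation}\label{e:conv}
\int_0^t\cZ_r^n(\bA_nH)\dd r\Rightarrow\int_0^t\cZ_r(\bA H)\dd r,\qquad
\int_s^tb^{\sigma\sigma}_{r,\eps}\dd r\Rightarrow\cB^{\sigma,\eps}_{s,t}(G).
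\end{equation}
To see this, approximate $\bA H$, $\il_\eps$ and $\ir_\eps$ in $L^2(\R)$, and $G'$ in $L^1(\R)$, by smooth compactly supported functions. With these in place of $\bA_nH$, $\bA H$, $\il_\eps$, $\ir_\eps$ and $G'$, the expressions become continuous functions of the path. By \eqref{e:sample}, Lemma \ref{l:lin} and Cauchy--Schwarz, the error is arbitrarily small in $L^1(\PP)$, both for large $n$ and in the limit.

\subsection{The limiting equation under Hypothesis \ref{h:1}}
By Lemma \ref{l:nonlin} and \eqref{e:conv}, letting $n\to\infty$ in \eqref{e:dynkin} shows that $M$ is the process $\cM(H)$ of Definition \ref{d:ou}. Thus $\cZ$ is a stationary OU solution.

\subsection{The limiting equation under Hypothesis \ref{h:2}}
Apply \eqref{e:BG2} with $\sigma'=\sigma$, once for $\eps$ and once for $\delta$. Lemma \ref{l:KV}, \eqref{e:conv} and Fatou's lemma give the energy estimate \eqref{e:EE} with $\omega=1/2$.

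By Lemmas \ref{l:KV} and \ref{l:BG}, we may replace $N_r^{n,\sigma}(G)$ by $\sum_{\sigma'}\kappa^{\sigma'}b_{r,\eps}^{\sigma\sigma'}$ inside time integrals. As $n\to\infty$, the error in $L^2(\PP)$ is $O(\eps^{1/4})$. The term with $\sigma'\ne\sigma$ vanishes by Lemma \ref{l:cross} below. Hence \eqref{e:dynkin}, \eqref{e:conv} and Fatou's lemma give
\[
\E\Big|M_t-\cZ_t(H)+\cZ_0(H)+\int_0^t\cZ_r(\bA H)\dd r-\sum_\sigma\kappa^\sigma\cB_{0,t}^{\sigma,\eps}(H^\sigma)\Big|\lesssim\eps^{1/4}.
\]
Letting $\eps\to0$ identifies $M$ with \eqref{e:M}.

It remains to reverse time. Up to its values at jump times, $(\cZ^n_{T-t})$ is the pair of fields of the model with $c^+$ and $c^-$ exchanged and with offsets $q^\pm_T$. The exchange changes the signs of $v_n^\pm$, $\widehat\bL^\gamma_{\lambda^\pm}$ and $\kappa^\pm$. The preceding argument, applied to that model, gives the required conditions for $(\cZ_{T-t})$. Thus $\cZ$ is a stationary energy solution.

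\subsection{Convergence and independence}
By Proposition \ref{p:uniq}, all limit points have the same law, so the whole sequence converges. Each component $\cZ^\pm$ solves its scalar martingale problem in its own filtration, and in the Burgers case so does its reversal. Take independent processes $\widetilde\cZ^\pm$ with the laws of $\cZ^\pm$. Their martingales remain martingales in the joint filtration and have zero covariation. So $(\widetilde\cZ^+,\widetilde\cZ^-)$ satisfies the same definition as $\cZ$, and by Proposition \ref{p:uniq} it has the same law. Therefore $\cZ^+$ and $\cZ^-$ are independent. Independence of the noises was noted after Definition \ref{d:sbe}. This proves Theorems \ref{t:ou} and \ref{t:sbe}. \qed

\section{Crossed fields}\label{s:cross}

\begin{lem}\label{l:cross}
Assume Hypothesis \ref{h:2} and let $\sigma'\ne\sigma$. For fixed $G$, $\eps$ and $t$, we have $\E|\int_0^tb_{r,\eps}^{\sigma\sigma'}\dd r|\to0$.
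\end{lem}

\begin{proof}
Here $d_r=d_0+V_nr$, and \eqref{e:field} gives $|V_n|=\frac43\sqrt\Delta\,|m_a|K_n^\star\sqrt n\to\infty$. Let
\[
\varpi(\delta)=\limsup_n\ \sup\big\|\cZ_r^{n,\pm}(\iota^u)-\cZ_{r'}^{n,\pm}(\iota^u)\big\|_{L^2(\PP)},
\]
where the supremum is over both signs, $\iota\in\{\il_\eps,\ir_\eps\}$, $u\in\R$ and $|r-r'|\le\delta$. Approximating $\iota$ in $L^2(\R)$ by smooth compactly supported functions, we see from \eqref{e:sample} and \eqref{e:incr} that $\varpi(\delta)\to0$ as $\delta\to0$.

Cut $[0,t]$ into $m$ intervals $[t_j,t_{j+1}]$ of length $\delta=t/m$. On each of them, freeze the two fields at time $t_j$ but let the shift $d_r$ move. By Cauchy--Schwarz, the total error in $L^1(\PP)$ has upper limit at most $C_{G,\eps}\varpi(\delta)$. What remains is
\[
\sum_{j<m}\int G'(u)\,\cZ_{t_j}^{n,\sigma}(\il_\eps^u)\,\cZ_{t_j}^{n,\sigma'}(F_j^u)\dd u,\qquad F_j=\int_{t_j}^{t_{j+1}}\ir_\eps^{d_r}\dd r .
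\]
Since $\ir_\eps$ has integral one, $0\le F_j\le1/|V_n|$. For $n\ge1/\eps$, every Riemann sum of $F_j$ with mesh $1/n$ is at most $2\delta$. Therefore $\E|\cZ_{t_j}^{n,\sigma'}(F_j^u)|^2\le2\delta/|V_n|$, and the displayed sum tends to zero in $L^1(\PP)$ for fixed $m$. Now let $m\to\infty$.
\end{proof}

\appendix

\section{Computations with the generator}\label{a:gen}

\noindent\emph{Antisymmetry.}
The symmetry of $\mathsf S_n$ follows from the invariance of $\nu$ under exchanges. Since $e_x-e_y$ is odd under $\eta\mapsto\eta^{x,y}$, the same invariance gives, for local $f$ and $g$,
\[
\langle\mathsf A_nf,g\rangle_\nu+\langle f,\mathsf A_ng\rangle_\nu=-2\Theta_nK_n\sum_{x,y}a(y-x)\big[\nu(e_xfg)-\nu(e_yfg)\big].
\]
This vanishes, because $x\mapsto\nu(e_xfg)$ has finite support and $\sum_za(z)=0$.

\smallskip
\noindent\emph{Proof of \eqref{e:modes}.}
The map $\phi\mapsto e\phi-\nu(e_0\phi_0)$ is symmetric on the plane of centred functions on $\{A,B,C\}$. In the basis $(\mathbf 1_A-\frac13,\mathbf 1_B-\frac13)$, the coordinates of $\phi$ are $\phi(A)-\phi(C)$ and $\phi(B)-\phi(C)$, and the map has matrix
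\[
\frac13\begin{pmatrix}E_A-E_B&E_C-E_A\\E_C-E_B&E_B-E_A\end{pmatrix}.
\]
The vectors $(D_1,D_2^\pm)$ are eigenvectors with the distinct eigenvalues $-\lambda^\pm/3$, so $\phi^+$ and $\phi^-$ are orthogonal. The coordinates of $e$ are $(E_A-E_C,E_B-E_C)=\sum_\sigma\beta^\sigma(D_1,D_2^\sigma)$.

\smallskip
\noindent\emph{Proof of \eqref{e:dynkin}.}
For $F=\sum_xh_x\phi_x$ with $h\in\ell^1(\Z)$, we have $\nabla_{x,y}F=(h_y-h_x)(\phi_x-\phi_y)$. The weight $a(y-x)(h_y-h_x)$ is symmetric in $(x,y)$. Expanding $(e_x-e_y)(\phi_x-\phi_y)$ in \eqref{e:SA} therefore gives
\[
L_nF=2\Theta_n\sum_{x,z}(h_{x+z}-h_x)\big[s(z)\phi_x+K_na(z)(e\phi)_x-K_na(z)\phi_xe_{x+z}\big].
\]
Take $\phi=\phi^\sigma$ and $h_x=n^{-1/2}G((x-q_r^\sigma)/n)$, and use \eqref{e:modes}. The constant in \eqref{e:modes} disappears on summing over $x$. The first two terms, together with the contribution $-n^{-1}v_n^\sigma\cZ_r^{n,\sigma}(G')$ of the moving frame, add up to $\cZ_r^{n,\sigma}(\bA_n^\sigma G)$. The third term is $-N_r^{n,\sigma}(G)$.

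\section{Proof of Lemma \ref{l:lin}}\label{a:lin}

The operators $\bL_n$ and $\bA_n^\pm$ are Fourier multipliers on $\R$. Their symbols are $-\Lambda_n$ and $-\Lambda_n-\frac{2\mathrm i}3\lambda^\pm K_n\Xi_n$, where
\[
\Lambda_n(k)=2\Theta_n\sum_zs(z)\Big(1-\cos\frac{kz}n\Big),\qquad
\Xi_n(k)=\Theta_n\sum_za(z)\Big(\sin\frac{kz}n-k\,\theta^\gamma\Big(\frac zn\Big)\Big).
\]
By Plancherel's theorem and dominated convergence, it suffices to show that the symbols are $O((1+|k|)^3)$ uniformly in $n$ and converge pointwise to those of $\bL^\gamma$ and $\bA^\pm$.

For $\gamma<2$, both sums are Riemann sums, in the variable $v=z/n$, of the integrals defining the limiting symbols. The integrands are $O((1+|k|)^3|v|^{-1-\gamma}\chi(v))$, where $\chi(v)$ is $|v|\wedge1$, $v^2\wedge1$ or $v^2\wedge|v|$ according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. This majorant is integrable and non-increasing in $|v|$, which gives both claims.

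For $\gamma\ge2$, the terms with $|z|>n$ contribute $O((1+|k|)\Theta_nn^{-\gamma})$. Taylor expansion of the other terms leaves an error $O(|k|^3\Theta_nn^{-3}\sum_{z=1}^nz^{2-\gamma})$. Both errors are $(1+|k|)^3\,o(1)$. Up to them, $\Xi_n(k)$ vanishes and $\Lambda_n(k)$ equals $k^2\Theta_nn^{-2}\sum_{|z|\le n}z^2s(z)$, which tends to $\widehat c_\gamma k^2$. \qed

\section{Uniqueness of the solution}\label{a:uniq}

\subsection{Gaussian setup}
Let $\mu$ be the law of a pair of independent standard white noises. Let $\cC$ be the space of functions $F=\Phi(\cZ(H_1),\dots,\cZ(H_\ell))$ with $\Phi$ a polynomial and $H_i\in\cS^2$. For such $F$ put
\[
\D_u^\sigma F=\sum_i\partial_i\Phi\,H_i^\sigma(u),\qquad
\cL F=\sum_i\partial_i\Phi\,\cZ(\bA H_i)-\sum_{i,j}\partial_{ij}\Phi\,\langle H_i,\bL^\gamma H_j\rangle,
\]
and define $\cL_0$ like $\cL$ with $\bL^\gamma$ in place of $\bA$. Let $F^{(m)}$ be the projection of $F$ on the $m$-th Wiener chaos. We use the following standard facts \cite[Ch.~1]{Nu}.
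\begin{itemize}
\item The space $\cC$ is dense in $L^2(\mu)$ and stable under these projections. The derivative $\D$ lowers the chaos index by one, and $\E_\mu\|\D F^{(m)}\|_{L^2}^2=m\|F^{(m)}\|_\mu^2$.
\item Gaussian integration by parts gives $\langle\cL F,G\rangle_\mu=\E_\mu\langle\bA\D F,\D G\rangle$, and likewise for $\cL_0$.
\item Both operators preserve each chaos. On its kernels they act as Fourier multipliers of polynomial growth, namely the sum over the variables of the symbol of $\bA$ or $\bL^\gamma$. In particular, $(1-\cL_0)\cC$ is dense in $L^2(\mu)$.
\end{itemize}
Let $\cH\subset L^2(\mu)$ be the completion of $\cC$ for the norm $\|F\|_\cH^2=\langle F,(1-\cL_0)F\rangle_\mu=\sum_m\|F^{(m)}\|_\cH^2$. Finally, set
\[
b_\eps(H)=\sum_\sigma\kappa^\sigma\int(H^\sigma)'(u)\,\cZ^\sigma(\il_\eps^u)\,\cZ^\sigma(\ir_\eps^u)\dd u,\qquad
\cG_\eps F=-\sum_i\partial_i\Phi\;b_\eps(H_i).
\]

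\subsection{It\^o's formula and the drift}

\begin{lem}\label{l:ito}
Let $\cZ$ be a stationary energy solution and $F\in\cC$. There is a martingale $M^F$, with $\E|M_t^F|^2\le2t\|F\|_\cH^2$, such that for each $t$
\begin{equation}\label{e:ito}
F(\cZ_t)-F(\cZ_0)-\int_0^t(\cL+\cG_\eps)F(\cZ_r)\dd r\xrightarrow[\eps\to0]{}M^F_t\quad\text{in }L^1(\PP).
\end{equation}
Moreover, with $C$ depending only on $T$,
\begin{equation}\label{e:trick}
\E\Big|\int_s^t(1-\cL_0)F(\cZ_r)\dd r\Big|\le C\|F\|_\cH .
\end{equation}
\end{lem}

\begin{proof}
Let $X=(\cZ(H_i))_i$ and $Y=\nabla\Phi(X)$. Let $R^\eps_{s,t}$ be the vector with entries $\sum_\sigma\kappa^\sigma(\cB^\sigma_{s,t}-\cB^{\sigma,\eps}_{s,t})(H_i^\sigma)$. Write $\tau=t-s$, and $\|\cdot\|_2$ for the norm of $L^2(\PP)$. We may assume $\omega\le2$ in \eqref{e:EE}, which gives $\|R^\eps_{s,t}\|_2\lesssim\tau^{1/2}\eps^{\omega/2}$. If $\delta=\tau^{1/4}<\eps$, the static bound $\|b_\eps(H_i)\|_\mu\lesssim1/\eps$ improves this to
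\[
\|R^\eps_{s,t}\|_2\lesssim\|R^\delta_{s,t}\|_2+\tau/\delta\lesssim\tau^{1/2}\delta^{\omega/2}.
\]
So in all cases, with $\zeta=\omega/32$,
\begin{equation}\label{e:R}
\|R^\eps_{s,t}\|_2\lesssim\tau^{1/2}(\eps\wedge\tau^{1/4})^{\omega/2}\le\eps^{\omega/4}\tau^{1/2+2\zeta}.
\end{equation}
By \eqref{e:M}, it follows that $\|X_t-X_s\|_2\lesssim\tau^{1/2}$. Now $|Y_t-Y_s|$ is at most $|X_t-X_s|^{1-2\zeta}$ times a polynomial in $|X_s|$ and $|X_t|$, which have Gaussian moments. H\"older's inequality gives $\|Y_t-Y_s\|_2\lesssim\tau^{1/2-\zeta}$.

By \eqref{e:M}, $X+R^\eps_{0,\cdot}$ is a continuous semimartingale. By \eqref{e:R}, $R^\eps_{0,\cdot}$ has zero quadratic variation along the dyadic partitions $t_j=j2^{-N}t$. A second-order Taylor expansion along these partitions, as in the proof of It\^o's formula \cite{Fo}, shows that the left side of \eqref{e:ito} equals $M_t^F-\lim_NI_N$, where
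\[
M^F_t=\sum_i\int_0^tY^i_r\dd\cM_r(H_i),\qquad I_N=\sum_{j<2^N}Y_{t_j}\cdot R^\eps_{t_j,t_{j+1}} .
\]
The difference $I_{N+1}-I_N$ is a sum of $2^N$ products of an increment of $Y$ and an increment of $R^\eps$. Hence $\E|I_{N+1}-I_N|\lesssim\eps^{\omega/4}2^{-N\zeta}$, and also $\E|I_0|\lesssim\eps^{\omega/4}$. Summing over $N$ proves \eqref{e:ito}. The variance of $M_t^F$ is $2t\langle F,-\cL_0F\rangle_\mu$.

For the reversed process, \eqref{e:ito} holds with $2\cL_0-\cL-\cG_\eps$ in place of $\cL+\cG_\eps$. Adding the two formulas expresses $-2\int_s^t\cL_0F(\cZ_r)\dd r$ as the sum of a forward and a backward martingale increment. This gives \eqref{e:trick}.
\end{proof}

For $F,G\in\cC$ define
\[
\ft(F,G)=\sum_\sigma\kappa^\sigma\int\E_\mu\big[\partial_u(\D_u^\sigma F)\;\D_u^\sigma\D_u^\sigma G\big]\dd u=\sum_{m\ge1}\ft(F^{(m)},G^{(m+1)}).
\]
The second equality holds because different chaoses are orthogonal.

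\begin{lem}\label{l:sector}
Let $\gamma\ge3/2$. There is a constant $C$ such that, for all $m$, $F$ and $G$,
\begin{equation}\label{e:sector}
|\ft(F^{(m)},G^{(m+1)})|\le Cm\,\|F^{(m)}\|_\cH\|G^{(m+1)}\|_\cH .
\end{equation}
Thus $\ft$ extends to pairs in $\cH$ of which one has finite degree. For $F\in\cC$ and $G\in\cH$,
\begin{equation}\label{e:Glim}
\lim_{\eps\to0}\langle\cG_\eps F,G\rangle_\mu=\ft(G,F)-\ft(F,G).
\end{equation}
\end{lem}

\begin{proof}
We treat one value of $\sigma$, omit it from the notation, and take $\kappa=1$. Let $\alpha=\gamma\wedge2$, so that $-\bL^\gamma$ has symbol $c|k|^\alpha$ with $c>0$. For $f\in\cS(\R)$ and $g\in\cS(\R^2)$ put
\[
|f|_\alpha^2=\int(1+|k|^\alpha)|\hat f(k)|^2\dd k,\qquad[g]_\alpha^2=\iint(|k|^\alpha+|l|^\alpha)|\hat g(k,l)|^2\dd k\dd l .
\]
Since $3/2\le\alpha\le2$,
\[
k^2\int\frac{\mathrm dl}{|l|^\alpha+|k-l|^\alpha}=C|k|^{3-\alpha}\le C(1+|k|^\alpha).
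\]
Cauchy--Schwarz in Fourier variables therefore gives the trace inequality
\begin{equation}\label{e:trace}
\sup_{y,y'}\Big|\int f'(u)\,g(u-y,u+y')\dd u\Big|\le C|f|_\alpha[g]_\alpha .
\end{equation}
By the facts listed above, $\E_\mu|\D F^{(m)}|_\alpha^2\le Cm\|F^{(m)}\|_\cH^2$. Applying them to $(-\bL^\gamma)^{1/2}\D G^{(m+1)}$, which lies in the $m$-th chaos, gives $\E_\mu[\D^2G^{(m+1)}]_\alpha^2\le Cm\|G^{(m+1)}\|_\cH^2$. Now \eqref{e:sector} follows from \eqref{e:trace}.

Next let $G\in\cC$ and $g_i(u,v)=\E_\mu[\D_u\D_v(G\,\partial_i\Phi)]$. As $\il_\eps^u$ and $\ir_\eps^u$ are orthogonal, two Gaussian integrations by parts give
\begin{equation}\label{e:ibp}
\langle\cG_\eps F,G\rangle_\mu=-\sum_i\frac1{\eps^2}\int_0^\eps\!\!\int_0^\eps\!\!\int H_i'(u)\,g_i(u-y,u+y')\dd u\dd y\dd y' .
\end{equation}
This tends to $-\sum_i\int H_i'(u)g_i(u,u)\dd u$. By the Leibniz rule and the symmetry of the derivatives of $\Phi$, the limit equals
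\[
-\int\E_\mu\Big[\D_u^2G\;\partial_u(\D_uF)+\D_uG\;\partial_u(\D_u^2F)+\tfrac13G\,\partial_u(\D_u^3F)\Big]\dd u .
\]
The last term integrates to zero. Integrating the middle term by parts gives \eqref{e:Glim} for $G\in\cC$.

To pass to $G\in\cH$, note that only the chaoses of $G$ up to order $\deg F+1$ contribute to either side. For $G$ of at most that degree, the Leibniz rule, Cauchy--Schwarz and the two moment bounds above give $[g_i]_\alpha\le C_F\|G\|_\cH$. By \eqref{e:trace} and \eqref{e:ibp}, $|\langle\cG_\eps F,G\rangle_\mu|\le C_F\|G\|_\cH$ uniformly in $\eps$. So \eqref{e:Glim} extends by density.
\end{proof}

\subsection{Proof of Proposition \ref{p:uniq}}
Let $\PP$ and $\PP'$ be the laws of two solutions. They agree at time $0$. Suppose they give the same law to $(\cZ_{t_0},\dots,\cZ_{t_j})$, where $0=t_0<\dots<t_j=s$, and let $\Psi$ be a function of these variables with $|\Psi|\le1$. For $t\in[s,T]$, define $\rho_t,U_t\in L^2(\mu)$ by
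\[
\langle\rho_t,F\rangle_\mu=\E[\Psi F(\cZ_t)]-\E'[\Psi F(\cZ_t)],\qquad U_t=\int_s^t\rho_r\dd r .
\]
Then $\|\rho_t\|_\mu\le2$ and $\rho_s=0$. It suffices to prove that $\rho_t=0$ for all $t\ge s$, since by induction all finite-dimensional distributions then agree.

\smallskip
\noindent\emph{The OU case.} It\^o's formula gives $\langle\rho_t,F\rangle_\mu=\langle U_t,\cL F\rangle_\mu$ for $F\in\cC$. So the Fourier transform of each kernel of $U$ solves $\partial_t\hat U=\Sigma\hat U$ with $\hat U_s=0$, for a locally bounded multiplier $\Sigma$. Gronwall's lemma on bounded sets of frequencies gives $U=0$, and hence $\rho=0$.

\smallskip
\noindent\emph{The Burgers case.} By \eqref{e:trick}, $|\langle U_t,(1-\cL_0)F\rangle_\mu|\le2C\|F\|_\cH$ for $F\in\cC$. Riesz's theorem and the density of $(1-\cL_0)\cC$ show that $U_t\in\cH$ and $\|U_t\|_\cH\le2C$. Consequently
\begin{equation}\label{e:summable}
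\sum_my_m<\infty,\qquad\text{where}\quad y_m=\int_s^T\|U_r^{(m)}\|_\cH^2\dd r .
\end{equation}
By \eqref{e:ito}, \eqref{e:Glim} and $\rho_s=0$, for $F\in\cC$,
\begin{equation}\label{e:forward}
\langle\rho_r,F\rangle_\mu=\E_\mu\langle\bA\D F,\D U_r\rangle+\ft(U_r,F)-\ft(F,U_r).
\end{equation}
For $\gamma\ge3/2$, the symbol of $\bA^\pm$ is homogeneous of degree $\gamma\wedge2$, so the first term on the right is a bounded form on $\cH$. Together with \eqref{e:sector}, this extends \eqref{e:forward} to all $F\in\cH$ of finite degree.

Take $F=\Pi_mU_r$, where $\Pi_m$ is the projection on the chaoses of order at most $m$. The first term becomes $\E_\mu\langle\bL^\gamma\D F,\D F\rangle\le0$. The other two cancel, except for $-\ft(U_r^{(m)},U_r^{(m+1)})$. Thus \eqref{e:sector} gives
\[
\|\Pi_mU_t\|_\mu^2=2\int_s^t\langle\rho_r,\Pi_mU_r\rangle_\mu\dd r\le Cm\,(y_m+y_{m+1}).
\]
The left side increases to $\|U_t\|_\mu^2$. The right side has lower limit zero, by \eqref{e:summable} and $\sum1/m=\infty$. Hence $U=0$, and \eqref{e:forward} gives $\rho=0$. \qed

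\end{document}
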